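\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rad}{rad}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Rigidity of embeddings of non-uniform lattices]{A short proof of rigidity for quasi-isometric embeddings of non-uniform lattices}
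\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher and Nguyen proved that, under two natural hypotheses, a quasi-isometric embedding between non-uniform lattices in simple Lie groups of the same higher rank is close to a virtual homomorphism. We give a short proof of their theorem. The hardest part of the original proof extends a measurable boundary map to a continuous embedding of spherical buildings. We replace it by a parallel transport along root subgroups, which produces a homomorphism of Lie groups directly from the measurable map.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Mostow and Margulis show that homomorphisms between lattices in higher rank Lie groups come from the ambient groups. Their coarse versions ask for a similar conclusion about maps that only respect large scale distances. The maps in question are the following.

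\begin{definition}
A map $\varphi$ between metric spaces is a \emph{quasi-isometric embedding} if there is $L\ge1$ such that, for all $x$ and $y$,
\[L^{-1}d(x,y)-L\le d(\varphi(x),\varphi(y))\le L\,d(x,y)+L .\]
Finitely generated groups carry word metrics.
\end{definition}

\begin{remark}\label{rem:conv}
Simple Lie groups are connected with finite center, and the target group $G'$ is linear (see Remark \ref{rem:linear}). Dividing $G$ by its center changes a lattice by a finite kernel, and by Selberg's lemma lattices in linear groups are virtually torsion free. So in Theorem \ref{main} we may replace $G$ by any isogenous group. We take $G$ to be the identity component of the real points of a simply connected algebraic group. Then every homomorphism of Lie algebras $\fg\to\fg'$ integrates to a homomorphism $G\to G'$.
\end{remark}

Quasi-isometries of higher rank symmetric spaces were classified by Kleiner--Leeb and Eskin--Farb \cite{KL,EF}. For non-uniform lattices, rigidity was discovered by Schwartz in rank one \cite{Sch} and proved by Eskin in higher rank \cite{Esk}, with a second proof by Dru\c{t}u \cite{Dru}. Fisher and Whyte \cite{FW} studied embeddings between symmetric spaces of equal rank, and found that rigidity is governed by the \emph{Weyl chamber pattern}, the set of root hyperplanes in a Cartan subspace. A \emph{linear embedding} of patterns is an injective linear map sending each root hyperplane into a root hyperplane. Building on these papers, Fisher and Nguyen proved the following \cite[Theorem 1.4]{FN}.

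\begin{theorem}[Fisher--Nguyen]\label{main}
Let $G$ and $G'$ be simple Lie groups of the same real rank $r\ge2$, and let $\Gamma<G$ and $\Lambda<G'$ be non-uniform lattices. Suppose that
\begin{enumerate}
\item every linear embedding of the Weyl chamber pattern of $G$ into that of $G'$ is conformal, and
\item no closed subgroup of $G'$ containing a copy of $G$ has a compact orbit in $\Lambda\backslash G'$.
\end{enumerate}
Then for every quasi-isometric embedding $\varphi:\Gamma\to\Lambda$ there are a finite index subgroup $\Gamma'<\Gamma$ and a homomorphism $\Gamma'\to\Lambda$ at bounded distance from $\varphi|_{\Gamma'}$.
\end{theorem}

As in the appendix to \cite{FN}, a copy of $G$ means a connected subgroup isogenous to $G$. The purpose of this paper is to give a short proof of Theorem \ref{main}. Hypothesis (2) enters only at the very end, and most of the work goes into the next statement.

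\begin{theorem}\label{toY}
Let $G$ and $G'$ be simple Lie groups of the same real rank $r\ge2$ satisfying \textup{(1)}, let $\Gamma<G$ be a lattice, and let $Y$ be the symmetric space of $G'$. Every quasi-isometric embedding $\Gamma\to Y$ is at bounded distance from a map $\gamma\mapsto\rho(\gamma)y$, where $y\in Y$ and $\rho:G\to G'$ is a nontrivial continuous homomorphism.
\end{theorem}

For uniform $\Gamma$ this is the rigidity theorem of \cite{FW} for symmetric spaces, which we do not use. Nguyen has extended the results of \cite{FW,FN} to semisimple groups \cite{Ng}. Bader, Bensaid and Petyt have given another proof of the uniform case for spaces of the same spherical type \cite[Appendix A]{BBP}. Like \cite{FW,FN}, it passes through a map of Tits buildings and the theorem of Kleiner and Leeb on convex sets \cite{KLc}.

\medskip
\noindent{\bf Outline of proof and comparison with earlier work:}
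As in \cite{Esk,Dru,FN}, we first attach a flat in $Y$ to almost every flat in the symmetric space of $G$. This is Section \ref{sec:flats}. Good flats come from a single application of the Borel--Cantelli lemma, in the spirit of Dru\c{t}u's use of the logarithm law. The argument in the asymptotic cone, Proposition \ref{onescale}, is that of \cite{FW} and \cite[\S3.2]{FN}. We write it out, and it rests on the same results about bi-Lipschitz flats in Euclidean buildings. To return from the cone to $Y$ we show that the flats found at dyadic scales form a Cauchy sequence, by a matrix estimate of the kind used to prove the multiplicative ergodic theorem \cite{Kai}. This replaces the analysis of limits of Weyl sectors in \cite[\S3.3]{FN}.

The main change is in Section \ref{sec:boundary}. At this stage Fisher and Nguyen define a multivalued map on chambers and prove that it is uniformly continuous on almost every star. They extend it to a monomorphism of buildings by induction on combinatorial distance, prove that the extension is continuous, and apply \cite{KLc}. We need none of these steps. The measurable map on flats defines a principal bundle over $G$, with a parallel transport along each root subgroup. A one-line commutation identity shows that the transport along one root subgroup is invariant under transport along the others. So it is constant in a suitable frame, and the constant values define $\rho$. This argument does not care whether the two Weyl groups agree.

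The invariance just mentioned is a form of the perspectivities between opposite panels of a spherical building \cite{Tits}. Their role in rigidity is known from Leeb's holonomy groups \cite{Leeb} and from \cite{BCL}. The passage from an invariant function to a homomorphism is modeled on the proof of Margulis superrigidity, as presented in \cite[Chapter 5]{Zim}.

Section \ref{sec:rigidity} concludes with Ratner's theorem, following Eskin. We apply it in $G\times G'$, so that Shah's extension to discrete groups, used in \cite{FN}, is not needed.

\section{Preliminaries}\label{sec:prelim}

Let $X=G/K$ be the symmetric space of $G$, with base point $o$. Let $\fa$ be a Cartan subspace orthogonal to the Lie algebra of $K$. Write $a_v=\exp v$ for $v\in\fa$, $A=\exp\fa$ and $|v|=d(o,a_vo)$. Let $\Xi$ be the restricted root system, which is irreducible. Let $W$ be its Weyl group and $\fg_\alpha$, for $\alpha\in\Xi\cup\{0\}$, the weight spaces. The hyperplanes $\ker\alpha$ are the \emph{walls}. The \emph{root groups} $U_\alpha=\exp\sum_{t>0}\fg_{t\alpha}$ generate $G$. For $v\in\fa$ put
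\[P_v=\{p\in G: a_{-tv}\,p\,a_{tv}\text{ stays bounded as }t\to+\infty\}.\]
This parabolic subgroup contains $U_\alpha$ when $\alpha(v)\ge0$.

Primes denote the same objects for $G'$, and $Y=G'/K'$. Let $Z'$ be the centralizer of $\fa'$ in $G'$. For $0\ne w\in\fa'$ let $w(\infty)\in\partial Y$ be the endpoint of the ray $a_{tw}o'$. Its stabilizer is $P'_w$, and $P'_w\cap P'_{-w}=Z'$ when $w$ is regular. Unit vectors have endpoints in the same $G'$-orbit exactly when they lie in the same $W'$-orbit. The vector valued distance $\vec d(ho',ha_wo')=W'w\in\fa'/W'$ is $1$-Lipschitz in each variable.

Put $|h|=d(o',ho')$ for $h\in G'$. Scale the metric of $Y$ so that all roots have norm at most $1$, and give $\fg'$ a $K'$-invariant inner product with orthogonal weight spaces. Then
\begin{equation}\label{norm}
\|\Ad h^{\pm1}\|\le e^{|h|}.
\end{equation}

Only finitely many linear isometries $\fa\to\fa'$ send walls to walls, since they send unit normals to unit normals. Let $\cT$ be a set of representatives for their $W'$-orbits. By hypothesis (1), every linear embedding of patterns has the form $s\sigma T$ with $s>0$, $\sigma\in W'$ and $T\in\cT$. Call $v\in\fa$ \emph{generic} if the vectors $\sigma Tv$ are pairwise distinct. Generic vectors are dense. If $v$ is generic, then $Tv$ is regular and the orbit $W'Tv$ determines $T$.

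Dense subgroups of $G$ act ergodically on $G$ by right translation. We use this as follows: a Borel map from $G$ to a countably separated space, invariant a.e.\ under each element of a set that generates a dense subgroup, is constant a.e.

Let $\delta(x)=d(x,\Gamma o)$ for $x\in X$. Section \ref{sec:flats} uses five known results.

\begin{itemize}
\item[(F1)] The orbit maps $\Gamma\to X$ and $\Lambda\to Y$ are quasi-isometric embeddings \cite{LMR}.
\item[(F2)] The Haar measure of $\{\Gamma g:\delta(go)>t\}$ decays exponentially in $t$ \cite[\S5]{KM}.
\item[(F3)] An asymptotic cone $Y_\omega=\lim_\omega(Y,d/R_n,y_n)$ is a Euclidean building of rank $r$, and in particular is CAT(0). Every isometric copy of $\RR^r$ in it is an apartment, that is, the image of a chart $\fa'\ni w\mapsto[h_na_{R_nw}o']$ with $h_n\in G'$. In a chart, the intersection with another apartment is cut out by finitely many closed half-spaces bounded by translates of walls. Every bi-Lipschitz image of $\RR^r$ lies in finitely many apartments \cite[\S4, \S5.2, Corollary 7.2.4]{KL}.
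\item[(F4)] Given a bi-Lipschitz embedding $\RR^r\to Y_\omega$, call a point \emph{flat} if some neighborhood of it maps into one apartment. The non-flat points lie in finitely many bi-Lipschitz images of $\RR^{r-2}$ \cite[Lemma 3.1]{FW}.
\item[(F5)] A bi-Lipschitz embedding of a ball of $\RR^r$ into $\RR^r$, $r\ge2$, whose derivative is conformal a.e.\ is smooth. This is Weyl's lemma for $r=2$, and Liouville's theorem in the form of \cite{Geh,Res} for $r\ge3$.
\end{itemize}

\section{Mapping good flats to flats}\label{sec:flats}

Let $\varphi:\Gamma\to Y$ be a quasi-isometric embedding, and assume (1). For $x\in X$ choose, in a Borel way, $\gamma_x\in\Gamma$ with $d(x,\gamma_xo)=\delta(x)$, and put $f(x)=\varphi(\gamma_x)$. By (F1) there is $L\ge1$ such that
\begin{equation}\label{qi}
L^{-1}d(x,y)-L\Delta\le d(f(x),f(y))\le L\,d(x,y)+L\Delta,
\end{equation}
where $\Delta=1+\delta(x)+\delta(y)$.

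\subsection{Good flats}

For each $\alpha\in\Xi$ choose $k_\alpha\in K$ such that $\Ad k_\alpha$ fixes $\ker\alpha$ pointwise and does not preserve $\fa$. For example, take $k_\alpha=\exp(x+\theta x)$ with $x\in\fg_\alpha$ small and nonzero, where $\theta$ is the Cartan involution. Put $k_0=1$, fix a lattice $\fa_\ZZ\subset\fa$, and define
\[\Theta(g)=\sup\left\{\frac{\delta(ga_vk_\alpha a_wo)}{(1+|v|+|w|)^{1/2}}\ :\ v\in\fa_\ZZ,\ w\in\fa,\ \alpha\in\Xi\cup\{0\}\right\}.\]
This Borel function is left $\Gamma$-invariant. It controls the cusp excursions of the flat $gAo$ and of a net of flats branching from it.

\begin{lemma}\label{good}
$\Theta(g)<\infty$ for almost every $g\in G$.
\end{lemma}

\begin{proof}
Since $\delta$ is $1$-Lipschitz, we may restrict to $w\in\fa_\ZZ$. By (F2) and the invariance of Haar measure, the set of $\Gamma g$ for which the term indexed by $(v,w,\alpha)$ exceeds $1$ has measure at most $c_1\exp(-c_2(1+|v|+|w|)^{1/2})$, with $c_1,c_2>0$ fixed. These bounds are summable, so the Borel--Cantelli lemma applies.
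\end{proof}

\subsection{The image of a good flat at one scale}

\begin{proposition}\label{onescale}
Given $D$ and $\epsilon>0$, there is $R_0$ with the following property. If $\Theta(g)\le D$ and $R\ge R_0$, then there are $h\in G'$, $s\in[L^{-1},L]$ and $T\in\cT$ such that
\[d\bigl(f(ga_vo),\,ha_{sTv}o'\bigr)\le\epsilon R\qquad\text{whenever }|v|\le R.\]
\end{proposition}

\begin{proof}
Suppose that this fails for $g_n$ and $R_n\to\infty$. Form the cones $X_\omega$ and $Y_\omega$ with scales $R_n$ and base points $g_no$ and $f(g_no)$. By \eqref{qi}, $f$ induces an $L$-bi-Lipschitz embedding $f_\omega$ into $Y_\omega$ of the set of points $[x_n]\in X_\omega$ with $\lim_\omega\delta(x_n)/R_n=0$.

As $\Theta(g_n)\le D$, this set contains the flat $E=\{[g_na_{R_nv}o]:v\in\fa\}$, which we identify with $\fa$. For $x\in\fa$ and $\alpha\in\Xi$ it also contains the flat
\[E_{x,\alpha}=\{[g_na_{v_n}k_\alpha a_{R_nw}o]:w\in\fa\},\qquad\text{where }v_n\in\fa_\ZZ,\ v_n/R_n\to x.\]
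The Riemannian exponential map of $X$ does not decrease distances, so
\[d(k_\alpha a_wo,Ao)\ge\operatorname{dist}(\Ad(k_\alpha)w,\fa).\]
It follows that $E_{x,\alpha}\cap E=x+\ker\alpha$.

\emph{Step 1: the derivative is an embedding of patterns.}
Suppose that $f_\omega$ maps an open ball $B\subset E$ into an apartment $F$. By invariance of domain $f_\omega(B)$ is open in $F$. Fix $x\in B$ and $\alpha\in\Xi$, and cover $f_\omega(E_{x,\alpha})$ by apartments $F_1,\dots,F_k$, using (F3).

Each $y\in B\cap(x+\ker\alpha)$ is a limit of points $y_j\in E_{x,\alpha}\setminus E$. By injectivity $f_\omega(y_j)\notin f_\omega(B)$, so $f_\omega(y_j)\notin F$ for large $j$. Infinitely many $f_\omega(y_j)$ lie in the same $F_i$. Then $f_\omega(y)$ lies in $F\cap F_i$, and this intersection contains no $r$-dimensional ball centered at $f_\omega(y)$. By (F3), $f_\omega(B\cap(x+\ker\alpha))$ therefore lies in finitely many translates of walls of $F$.

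If $f_\omega|_B$ is differentiable at $x$, its derivative is invertible and maps $\ker\alpha$ into the union of the walls, hence into one wall. So the derivative is a linear embedding of patterns, of the form $s\sigma T$ with $s\in[L^{-1},L]$.

\emph{Step 2: $f_\omega|_B$ is a similarity.}
By Rademacher's theorem, Step 1 and (F5), $f_\omega|_B$ is smooth. By continuity its derivative is $s(x)\sigma T$ with $\sigma T$ independent of $x$. So $u=(\sigma T)^{-1}f_\omega|_B$ satisfies $Du=s\cdot\mathrm{Id}$. For each $j$ choose $i\ne j$. Then $\partial_js=\partial_j\partial_iu_i=\partial_i\partial_ju_i=0$, so $s$ is constant on $B$.

\emph{Step 3: $f_\omega|_E$ is a similarity.}
Let $\cS\subset E$ be the closed set of non-flat points. By (F4) its projection to any hyperplane is a null set, so every segment has arbitrarily small translates that miss $\cS$. Hence $E\setminus\cS$ is connected, and the factor $s$ of Step 2 is constant on it. A segment missing $\cS$ maps to a local geodesic of speed $s$, which is a geodesic because $Y_\omega$ is CAT(0). By continuity $d(f_\omega(x),f_\omega(y))=s|x-y|$ for all $x,y\in E$.

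So $f_\omega(E)$ is an apartment. Apply Step 1 to this apartment, and absorb a translation and $\sigma$ into the chart. We find $h_n\in G'$ and $T\in\cT$ with
\[f_\omega(v)=[h_na_{R_nsTv}o']\qquad\text{for all }v\in\fa.\]
By assumption there are $v_n$ with $|v_n|\le R_n$ and $d(f(g_na_{v_n}o),h_na_{sTv_n}o')>\epsilon R_n$. Taking $v=\lim_\omega v_n/R_n$ gives a contradiction.
\end{proof}

\subsection{Associating a flat in $Y$ to a good flat}

\begin{proposition}\label{allscales}
For every $D$ there is $D'$ with the following property. If $\Theta(g)\le D$, then there are $h_g\in G'$ and $T_g\in\cT$ such that
\begin{enumerate}
\item[(a)] $d(f(go),h_gA'o')\le D'$, and
\item[(b)] for every $v\ne0$, the points $f(ga_{tv}o)$ converge as $t\to+\infty$ to the boundary point $\xi(g,v):=h_g\cdot(T_gv)(\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Composing $f$ with an element of $G'$, we may assume $f(go)=o'$. All estimates below are uniform over $g$ with $\Theta(g)\le D$. Proposition \ref{onescale} gives $h_n,s_n,T_n$ with
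\begin{equation}\label{approx}
d\bigl(f(ga_vo),\,h_na_{s_nT_nv}o'\bigr)=o(2^n)\qquad\text{for }|v|\le2^n.
\end{equation}
In particular $|h_n|=o(2^n)$. Take a generic unit vector $v_1$ and estimate the vector $\vec d(o',f(ga_{2^nv_1}o))$ using both $n$ and $n+1$. This shows that $s_{n+1}-s_n=o(1)$, and that $T_n$ equals a fixed $T$ for large $n$. So \eqref{approx} implies that $m_n=h_n^{-1}h_{n+1}$ satisfies
\begin{equation}\label{conj}
|a_{-w}m_na_w|=o(2^n)\qquad\text{for }w\in\fa',\ |w|\le2^n/L.
\end{equation}

Write $M_n=\Ad m_n$ in blocks with respect to the weight spaces of $\fg'$. Conjugation as in \eqref{conj} multiplies the block $\fg'_{\beta_1}\to\fg'_{\beta_2}$ by $e^{(\beta_1-\beta_2)(w)}$. Choose $\kappa\in(0,1)$ such that distinct weights are at distance at least $2\kappa L$. By \eqref{norm} and \eqref{conj}, with $w$ dual to $\beta_1-\beta_2$, each off-diagonal block of $M_n$ has norm at most $e^{-2\kappa2^n+o(2^n)}$.

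Fix a regular $w_0\in\fa'$ and put $x_n=\Ad(h_n)w_0$. We have
\[\ad(M_nw_0-w_0)=[M_n,\ad w_0]\,M_n^{-1},\]
and the commutator involves only off-diagonal blocks of $M_n$. Since $|m_n|$ and $|h_n|$ are $o(2^n)$, there is $n_0=n_0(D)$ with
\[\|x_{n+1}-x_n\|=\|\Ad(h_n)(M_nw_0-w_0)\|\le e^{-\kappa2^n}\qquad\text{for }n\ge n_0.\]
The orbit of the semisimple element $w_0$ is a closed submanifold of $\fg'$, diffeomorphic to $G'/Z'$. So $x_n\to\Ad(h)w_0$ for some $h\in G'$. The limit is bounded in terms of $D$, because $x_{n_0}$ is. Hence $h$ can be chosen in a compact set depending only on $D$. This proves (a), with $h_g=h$.

For (b), put $T_g=T$. A smooth local section of $G'\to G'/Z'$ lets us write $h_n=h\exp(b_n)z_n$, with $\|b_n\|=O(e^{-\kappa2^n})$ and $z_n\in Z'$. Then $|z_n|=o(2^n)$. For $|w|\le\kappa2^{n-1}$, \eqref{norm} shows that $\Ad(z_na_w)^{-1}b_n$ tends to $0$ uniformly. As $z_n$ commutes with $a_w$,
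\[d(h_na_wo',ha_wo')\le d(\exp(b_n)z_na_wo',z_na_wo')+|z_n|=o(2^n).\]
Given $v\neq0$ and large $t$, take the least $n$ with $Lt|v|\le\kappa2^{n-1}$. By \eqref{approx}, $f(ga_{tv}o)$ lies within $o(t)$ of $ha_{s_ntTv}o'$. Since $s_n\ge L^{-1}$, this gives (b).
\end{proof}

For generic $v$, the $G'$-orbit of $\xi(g,v)$ determines $T_g$, and then the pair $\xi(g,\pm v)$ determines
\[\Phi(g):=h_gZ'\in G'/Z'.\]
Since $\xi(\cdot,v)$ is a pointwise limit of Borel maps, $g\mapsto T_g$ and $\Phi$ are well defined Borel maps on $\{\Theta<\infty\}$.

\begin{corollary}\label{incidence}
There are $T\in\cT$ and a conull Borel set $\cG\subset\{\Theta<\infty\}$ on which $T_g=T$. If $p\in P_v$ and $g,gp\in\cG$, then $h_g^{-1}h_{gp}\in P'_{Tv}$.
\end{corollary}

\begin{proof}
Let $v\neq0$ and $p\in P_v$, and suppose that $\Theta(g)$ and $\Theta(gp)$ are finite. The rays $ga_{tv}o$ and $gpa_{tv}o$ stay at bounded distance. By \eqref{qi} their images are $O(\sqrt t)$ apart and escape at linear speed. Hence $\xi(gp,v)=\xi(g,v)$.

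For $u\in U_\alpha$, apply this with $v$ generic and $\alpha(v)>0$. We get $T_{gu}=T_g$ for almost every $g$. The root groups generate $G$, so $T_g$ is constant a.e. The last assertion is now a restatement of $\xi(gp,v)=\xi(g,v)$.
\end{proof}

\section{Algebraicity of the boundary map}\label{sec:boundary}

Identify $\fa$ with $\fa'$ by means of $T$. This section proves the following theorem, in which lattices play no role.

\begin{theorem}\label{algebraic}
Let $\cG\subset G$ be a conull Borel set and $\Phi:\cG\to G'/Z'$ a Borel map such that
\begin{equation}\label{hyp}
\Phi(g)^{-1}\Phi(gp)\subset P'_v\qquad\text{whenever }v\in\fa,\ p\in P_v\text{ and }g,gp\in\cG.
\end{equation}
Then there are $h_0\in G'$ and a continuous homomorphism $\rho:G\to G'$ with $\Phi(g)=h_0\rho(g)Z'$ for almost every $g$.
\end{theorem}

We begin by setting up the parallel transport. For a nonempty open convex cone $\cC\subset\fa$, let $N_\cC$ be the unipotent subgroup of $G$ whose Lie algebra is the sum of the $\fg_\beta$ with $\beta>0$ on $\cC$. Define $N'_\cC<G'$ in the same way. For $\cC=\{\alpha>0\}$ we have $N_\cC=U_\alpha$, and we write $U'_\alpha$ for $N'_\cC$. Note that
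\begin{equation}\label{cap}
N_\cC\subset\bigcap_{v\in\cC}P_v,\qquad\bigcap_{v\in\cC}P'_v=N'_\cC\rtimes Z'.
\end{equation}
For the second formula, take $v_0\in\cC$ regular for $G'$. An element of $P'_{v_0}$ has the form $\exp(x)z$ with $x\in\sum_{\beta(v_0)>0}\fg'_\beta$ and $z\in Z'$. It lies in $P'_v$ exactly when $x$ has no component with $\beta(v)<0$.

\begin{definition}
A \emph{frame} over $g\in\cG$ is a pair $\be=(g,h)$ with $hZ'=\Phi(g)$. Let $n\in N_\cC$ and $gn\in\cG$. By \eqref{hyp} and \eqref{cap}, there is a unique $c(\be,n)\in N'_\cC$ such that
\[\be\cdot n:=(gn,\ h\,c(\be,n))\]
is a frame. We call $\be\cdot n$ the \emph{transport} of $\be$ along $n$.
\end{definition}

A statement holds for \emph{almost every frame} if it holds for all frames over almost every $g$. Transport covers a right translation of $G$, so it respects this notion.

Uniqueness has three consequences. First, $c(\be,n)$ does not change when $\cC$ is replaced by a smaller cone. In particular, transport along $U_\alpha$ may be computed with any cone on which $\alpha$ is positive. Second, for $n_1,n_2\in N_\cC$ and almost every frame,
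\begin{equation}\label{cocycle}
\be\cdot(n_1n_2)=(\be\cdot n_1)\cdot n_2,\qquad c(\be,n_1n_2)=c(\be,n_1)\,c(\be\cdot n_1,n_2).
\end{equation}
Third, for $z\in Z'$,
\begin{equation}\label{gauge}
c((g,hz),n)=z^{-1}c((g,h),n)z.
\end{equation}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $\alpha,\beta\in\Xi$, $u\in U_\alpha$ and $n\in U_\beta$. Then $c(\be\cdot n,u)=c(\be,u)$ for almost every frame $\be$.
\end{lemma}

\begin{proof}
Suppose first that $\beta$ is not proportional to $\alpha$. Choose $v\in\ker\alpha$ with $\beta(v)>0$, lying on no other wall of $\Xi$ or $\Xi'$. Let $\cC$ be an open convex cone around $v$ that meets no wall other than $\ker\alpha$, and put $\cC^+=\cC\cap\{\alpha>0\}$. Then
\[N_{\cC^+}=U_\alpha\ltimes N_\cC,\qquad N'_{\cC^+}=U'_\alpha\ltimes N'_\cC.\]
Both $n$ and $n_1=u^{-1}nu$ lie in $N_\cC$. Applying \eqref{cocycle} to $nu=un_1$ in $N_{\cC^+}$ gives
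\[c(\be,n)\,c(\be\cdot n,u)=c(\be,u)\,c(\be\cdot u,n_1).\]
The two outer factors lie in $N'_\cC$, and the two inner factors lie in $U'_\alpha$. Reducing modulo $N'_\cC$ proves the lemma in this case.

Now let $\beta$ be proportional to $\alpha$. We may assume that $\beta/2$ is not a root, so that $U_\beta=\exp(\fg_\beta+\fg_{2\beta})$. Since $\Xi$ is irreducible of rank at least $2$, there is a root $\lambda$, not proportional to $\beta$, with $\langle\lambda,\beta\rangle>0$. A nonzero vector of $\fg_\lambda$ is the raising operator of an $\mathfrak{sl}_2$-triple, and such an operator maps onto every weight space of positive weight. Hence
\[\fg_\beta=[\fg_\lambda,\fg_{\beta-\lambda}],\qquad\fg_{2\beta}=[\fg_\lambda,\fg_{2\beta-\lambda}].\]
So $n$ is a product of elements of $U_\lambda$, $U_{\beta-\lambda}$ and $U_{2\beta-\lambda}$, where the last group is omitted if $2\beta-\lambda$ is not a root. None of these roots is proportional to $\alpha$, and all are positive on the cone $\{\beta>\lambda>0\}$. By \eqref{cocycle} for this cone, transport along $n$ is a composition of transports covered by the first case.
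\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Choose finitely many elements $u_1,\dots,u_k$ of root groups that generate a dense subgroup of $G$, and put
\[\mathbf c(\be)=(c(\be,u_1),\dots,c(\be,u_k))\in(G')^k.\]
By \eqref{gauge}, the $Z'$-conjugacy class of $\mathbf c(g,h)$ depends only on $g$. By Lemma \ref{key}, it is invariant a.e.\ under each $u_i$. Orbits of real algebraic actions are locally closed, so the space of $Z'$-conjugacy classes is countably separated \cite[Theorems 3.1.3 and 2.1.14]{Zim}. Therefore the class is a.e.\ equal to that of a fixed tuple $(u_1',\dots,u_k')$.

Let $C$ be the centralizer in $Z'$ of $u'_1,\dots,u'_k$. For almost every $g$, the set
\[\psi(g)=\{h\in\Phi(g):\mathbf c(g,h)=(u_1',\dots,u_k')\}\]
is a left coset of $C$. The map $\psi$ to $G'/C$ is Borel, since its graph is. If $h\in\psi(g)$, then $(g,h)\cdot u_i=(gu_i,hu_i')$, and $\mathbf c$ takes the same value on this frame by Lemma \ref{key}. Thus
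\begin{equation}\label{equiv}
\psi(gu_i)=\psi(g)u_i'\qquad\text{for almost every }g.
\end{equation}

Let $J$ be the normalizer of $C$ in $G'$, which contains each $u'_i$. The Lie group $J/C$ acts on $G'/C$ on the right, and each orbit map is a closed embedding. Let $G_1$ be the set of $x\in G$ for which there is $\bar\rho(x)\in J/C$ with
\[\psi(gx)=\psi(g)\bar\rho(x)\qquad\text{for almost every }g.\]
The element $\bar\rho(x)$ is unique, $G_1$ is a subgroup, and $\bar\rho$ is a homomorphism. By \eqref{equiv}, $G_1$ is dense.

Suppose that $x_j\in G_1$ and $x_j\to x$. Translation is continuous for local convergence in measure, so along a subsequence $\psi(g)\bar\rho(x_j)=\psi(gx_j)\to\psi(gx)$ for almost every $g$. Using one such $g$, we see that $\bar\rho(x_j)$ converges in $J/C$ along this subsequence. Using all of them, we see that $x\in G_1$ and that the limit is $\bar\rho(x)$. Hence $G_1=G$ and $\bar\rho$ is continuous.

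The map $g\mapsto\psi(g)\bar\rho(g)^{-1}$ is invariant a.e.\ under every right translation, so it is a.e.\ equal to a constant $h_0C$. By Levi's theorem the differential of $\bar\rho$ lifts to a homomorphism from $\fg$ to the Lie algebra of $J$. By Remark \ref{rem:conv} this integrates to a lift $\rho:G\to J$ of $\bar\rho$. Then $\psi(g)=h_0\rho(g)C$, and so $\Phi(g)=h_0\rho(g)Z'$, for almost every $g$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

We first record what equality of ranks says about copies of $G$ in $G'$.

\begin{lemma}\label{fullrank}
Let $H<G'$ be a connected subgroup whose Lie algebra $\fh$ is isomorphic to $\fg$.
\begin{enumerate}
\item[(a)] $H$ lies in no proper parabolic subgroup. Equivalently, it fixes no point of $\partial Y$.
\item[(b)] The centralizer of $H$ in $G'$ is compact.
\item[(c)] A closed connected subgroup $S_0<G'$ normalized by $H$ either contains $H$ or is compact.
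\end{enumerate}
\end{lemma}

\begin{proof}
(a) The quotient of a proper parabolic subalgebra by its radical is semisimple of real rank less than $r$, so $\fh$ does not embed in it.

(b) Otherwise some sequence $z_j$ in the centralizer has $z_jo'\to\zeta\in\partial Y$. Each element of $H$ moves all the points $z_jo'$ by the same distance, and so fixes $\zeta$. This contradicts (a).

(c) Let $\fs_0$ be the Lie algebra of $S_0$, and put $\fs=\fh+\fs_0$. The ideal $[\fs,\rad\fs]$ acts nilpotently in every finite dimensional representation of $\fs$. So it is the Lie algebra of a unipotent subgroup of $G'$ normalized by $H$. The normalizer of a nontrivial unipotent subgroup lies in a proper parabolic subgroup \cite[Proposition 3.1]{BT}. By (a) the ideal vanishes, which means that $\fs$ is reductive. Hence $\fs=\fs_0\oplus\fh_1$ for an ideal $\fh_1$. If $\fh\not\subset\fs_0$, then $\fh\cap\fs_0=0$ because $\fh$ is simple, and so $\fh_1\cong\fg$. As $S_0$ centralizes $\fh_1$, it is compact by (b).
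\end{proof}

\begin{proof}[Proof of Theorem \ref{toY}]
By Corollary \ref{incidence} and Theorem \ref{algebraic}, we have $\Phi(g)=h_0\rho(g)Z'$ on a conull set $\cG_1\subset\cG$. Since $\Gamma$ is countable, we may take $\cG_1$ to be left $\Gamma$-invariant. On it, $\xi(g,v)=h_0\rho(g)v(\infty)$.

If $k\in K$ represents $\sigma\in W$, then $\xi(gk,v)=\xi(g,\sigma v)$ directly from Proposition \ref{allscales}(b). If $\rho$ were trivial, this would give $\sigma v=v$ for all $\sigma$ and $v$. So $\rho$ is nontrivial, and Lemma \ref{fullrank} applies to $\rho(G)$.

Choose a bounded set $B\subset\cG_1$ of positive measure on which $\Theta$ is at most some $D$. For $\gamma\in\Gamma$ and $b\in B$, the point $f(\gamma bo)$ is at uniformly bounded distance from $\varphi(\gamma)$. By Proposition \ref{allscales}(a) it is also within $D'$ of $h_0\rho(\gamma b)A'o'$. Hence the points
\[y_\gamma=\rho(\gamma)^{-1}h_0^{-1}\varphi(\gamma)\]
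lie in a fixed neighborhood of the flat $\rho(b)A'o'$, for every $b\in B$.

Suppose that they accumulate at some $\zeta\in\partial Y$. Then $\rho(b)^{-1}\zeta$ lies in the boundary of $A'o'$ for all $b\in B$. This boundary meets the orbit $G'\zeta$ in a finite set. So finitely many cosets of the closed subgroup $\{g\in G:\rho(g)\zeta=\zeta\}$ cover $B$. This subgroup then has positive measure, so it is open and equals $G$. That contradicts Lemma \ref{fullrank}(a).

Therefore the points $y_\gamma$ are bounded. The theorem follows, with the homomorphism $h_0\rho h_0^{-1}$ and the point $y=h_0o'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (F1), Theorem \ref{toY} applies to $\gamma\mapsto\varphi(\gamma)o'$. It gives a nontrivial homomorphism $\rho:G\to G'$ and a compact set $Q\subset G'$ with
\begin{equation}\label{close}
\varphi(\gamma)^{-1}\rho(\gamma)\in Q\qquad\text{for all }\gamma\in\Gamma.
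\end{equation}
The graph of $\rho$ is a connected subgroup of $G\times G'$ generated by unipotent one-parameter subgroups. Let $x_0$ be the base point of $\Gamma\backslash G\times\Lambda\backslash G'$. By Ratner's orbit closure theorem \cite{Rat}, the closure of the orbit of $x_0$ under the graph is $x_0S$, where $S$ is a closed connected subgroup containing the graph and $S\cap(\Gamma\times\Lambda)$ is a lattice in $S$. Put $S_0=\{s\in G':(1,s)\in S\}$, so that
\[S=\{(g,\rho(g)s):g\in G,\ s\in S_0\}.\]
The group $S_0$ is closed and normalized by $\rho(G)$. It is connected, because $S$ is homeomorphic to $G\times S_0$.

Suppose that $S_0$ contains $\rho(G)$. Then $S=G\times S_0$, so the orbit $\Lambda S_0$ is closed in $\Lambda\backslash G'$. For $s\in S_0$, the point $(\Gamma,\Lambda s)$ is a limit of points $(\Gamma g_j,\Lambda\rho(g_j))$, and we can write $g_j=\gamma_jb_j$ with $\gamma_j\in\Gamma$ and $b_j\to1$. By \eqref{close}, $\Lambda s\in\Lambda Q$. So the orbit $\Lambda S_0$ is compact, contrary to (2).

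By Lemma \ref{fullrank}(c), $S_0$ is therefore compact. Let $\Lambda_0<\Lambda$ be torsion free of finite index. Then $\Pi=S\cap(\Gamma\times\Lambda_0)$ is a lattice in $S$. Let $\Gamma'<\Gamma$ be its projection to $G$. The invariant probability measure on $\Pi\backslash S$ pushes forward to one on $\Gamma'\backslash G$, so $\Gamma'$ has finite index in $\Gamma$. The kernel of the projection is $\Lambda_0\cap S_0$, which is finite and hence trivial. Thus $\Pi$ is the graph of a homomorphism $\phi:\Gamma'\to\Lambda$ with $\phi(\gamma)\in\rho(\gamma)S_0$. By \eqref{close}, $\varphi(\gamma)^{-1}\phi(\gamma)$ lies in the finite set $\Lambda\cap QS_0$ for every $\gamma\in\Gamma'$.
\end{proof}

\begin{remark}\label{rem:linear}
The convention that $G'$ is linear cannot be dropped from Theorem \ref{main}. Let $\Gamma=\Sp(4,\ZZ)$, and let $\Lambda$ be its preimage in the connected threefold cover of $\Sp(4,\RR)$. Any set-theoretic section $\Gamma\to\Lambda$ is a quasi-isometry. A virtual homomorphism close to it would produce a torsion free subgroup of finite index in $\Lambda$, and by Deligne's theorem \cite{Del} there is none.
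\end{remark}

\end{document}
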